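\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\qed}{\ \ \rule{0.5em}{2ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}

\title{A simple proof of the characterization of multi-prioritarian criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyagishima, Uchida, and Yoshida (2026) characterize the social criteria that rank utility vectors by unanimity among prioritarian sums. We give a short proof of their theorem. Instead of constructing a strictly increasing evaluation function, we observe that a generic continuous function compatible with the criterion is strictly increasing. Separation is needed only in Euclidean space. The same Euclidean lemma yields their uniqueness results and extends them to families that are not finitely generated.
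\end{abstract}

\section{Introduction}

A society that cannot agree on a degree of inequality aversion can still act on the comparisons that all parties accept. \citet{MUY2026} call such a ranking \textit{multi-prioritarian} when each party adds up a continuous, strictly increasing, and concave transformation of individual utilities. Their main theorem (their Proposition~1) characterizes these rankings by Separability, Impartiality, Strong Pareto, and Pigou--Dalton, under a closure condition named Continuous Divisible Completion.

Most of the work in their proof goes into two steps. The first obtains nondecreasing evaluation functions from the duality theory of locally convex spaces. The second builds one strictly increasing function as a normalized infinite series and uses it to modify all the others.

In this paper, we replace these steps by two observations on the continuous functions whose sums respect the criterion. If $\bx$ is not weakly preferred to $\by$, those functions that rank $\bx$ below $\by$ form a nonempty open set. This follows by taking a nearest point in $\R^k$. If $\by$ is strictly preferred to $\bx$, the same set is dense. By Strong Pareto and Baire's theorem, the strictly increasing functions are then dense. They therefore meet each of the open sets, which is the required representation.

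Sections 2 and 3 recall the model and the axioms. Section 4 states the results, and Section 5 compares the argument with earlier work. Complete proofs are in the Appendix.

\section{The model}

The framework is that of \citet{MUY2026}. Let $\mathcal N$ be the collection of finite subsets, with at least two members, of a countably infinite set of individuals. An allocation for a society $N\in\mathcal N$ is a vector in $X_N=\R^N$, and $t\bone$ is the allocation giving everyone utility $t$. A \textit{social criterion} $\boldsymbol{\succsim}=(\succsim_N)_{N\in\mathcal N}$ consists of a reflexive and transitive relation on each $X_N$, with strict part $\succ_N$ and symmetric part $\sim_N$.

Write $C(\R)$ for the space of continuous functions $\R\to\R$ and $\delta_t$ for the unit mass at $t$. For $g\in C(\R)$ and $\bx\in X_N$, put
\[
 W_g(\bx)=\sum_{i\in N}g(x_i),\qquad \mu_{\bx}=\sum_{i\in N}\delta_{x_i}.
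\]
Let $\mathcal E_0$ be the space of finitely supported signed measures on $\R$ of total mass zero. It carries the weak topology $\sigma(\mathcal E_0,C(\R))$, in which the basic neighborhoods of $\nu$ are
\begin{equation}\label{eq:nbhd}
 \Bigl\{\eta\in\mathcal E_0\Bigm| \bigl|\textstyle\int f_j\,d\eta-\int f_j\,d\nu\bigr|<\varepsilon\ \text{ for }j=1,\ldots,k\Bigr\},
\end{equation}
with $f_1,\ldots,f_k\in C(\R)$ and $\varepsilon>0$. Finally, set
\[
 D_N=\{\mu_{\bx}-\mu_{\by}\mid \bx,\by\in X_N\},\qquad
 P_N=\{\mu_{\bx}-\mu_{\by}\mid \bx\succsim_N\by\},
\]
and let $P_N^c$ consist of the finite combinations of elements of $P_N$ with nonnegative rational coefficients.

\section{Axioms}

Each axiom is required for every $N\in\mathcal N$.

\begin{description}
\item[Separability.] If $K\subseteq N$, $\ba,\bb\in\R^K$, and $\bz,\bw\in\R^{N\setminus K}$, then $(\ba,\bz)\succsim_N(\bb,\bz)$ if and only if $(\ba,\bw)\succsim_N(\bb,\bw)$.
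\item[Impartiality.] If $\bx$ is a permutation of $\by$, then $\bx\sim_N\by$.
\item[Strong Pareto.] If $x_i\geq y_i$ for all $i$ and $\bx\neq\by$, then $\bx\succ_N\by$.
\item[Pigou--Dalton.] If $\bx$ and $\by$ differ only for two individuals $i$ and $j$, and $x_i=y_i+t\leq y_j-t=x_j$ with $t>0$, then $\bx\succsim_N\by$.
\end{description}

\section{Characterization of the multi-prioritarian criterion}

An \textit{evaluation function} is a continuous, strictly increasing, and concave function $\R\to\R$. A social criterion is \textit{multi-prioritarian} if each $N\in\mathcal N$ has a nonempty family $\mathcal G_N$ of evaluation functions such that, for all $\bx,\by\in X_N$,
\begin{equation}\label{eq:rep}
 \bx\succsim_N\by\iff W_g(\bx)\geq W_g(\by)\ \text{ for every }g\in\mathcal G_N.
\end{equation}
The characterization involves one further condition.

\begin{description}
\item[Continuous Divisible Completion.] The weak closure of $P_N^c$ satisfies $\overline{P_N^c}\cap D_N=P_N$ for each $N\in\mathcal N$.
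\end{description}

\begin{description}
\item[Proposition 1.] For any social criterion $\boldsymbol{\succsim}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\boldsymbol{\succsim}$ is multi-prioritarian;
\item[(ii)] $\boldsymbol{\succsim}$ satisfies Separability, Impartiality, Strong Pareto, Pigou--Dalton, and Continuous Divisible Completion.
\end{enumerate}
\end{description}

This is the theorem of \citet{MUY2026}. They take Continuous Divisible Completion as a standing assumption. We have moved it into (ii), since it follows easily from (i).

\medskip
\noindent{\bf Remark 1.}
Some limiting argument is needed to pass from arbitrary separating functions to strictly increasing ones. For example, the generalized Lorenz criterion is given by unanimity among the functions $t\mapsto\min\{t,c\}$ with $c\in\R$, and every finite combination of these is eventually constant. In our proof, Baire's theorem supplies this limiting argument.\qed

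\medskip
We turn to uniqueness, which is not needed for Proposition 1. As in the original paper, we now take representations to be population-independent, so that one family serves all societies. Two families are \textit{equivalent} if they define the same relation \eqref{eq:rep} for every $N\in\mathcal N$. For a family $\mathcal H$, let $\langle\mathcal H\rangle$ be the convex cone generated by $\mathcal H$ and all constant functions. Let $\operatorname{cl}$ denote closure in $C(\R)$ under pointwise convergence.

\begin{description}
\item[Proposition 2.] For nonempty families $\mathcal U$ and $\mathcal V$ of evaluation functions, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal U$ and $\mathcal V$ are equivalent;
\item[(ii)] $\operatorname{cl}\langle\mathcal U\rangle=\operatorname{cl}\langle\mathcal V\rangle$.
\end{enumerate}
\end{description}

No finiteness is assumed here. Parts (a) and (b) of the next result are, respectively, Propositions 3 and 2 of \citet{MUY2026}.

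\begin{description}
\item[Corollary 3.] Let $\mathcal U$ and $\mathcal V$ be as in Proposition 2.
\begin{enumerate}
\item[(a)] If the cones $\langle\mathcal U\rangle$ and $\langle\mathcal V\rangle$ are finitely generated, then the families are equivalent if and only if $\langle\mathcal U\rangle=\langle\mathcal V\rangle$.
\item[(b)] Suppose that the families are finite, and list them as vector-valued functions $\mathbf u$ and $\mathbf v$. Let $\Gamma$ be the set of finite sums of vectors $\mathbf v(s)-\mathbf v(t)$ with $s,t\in\R$. The families are equivalent if and only if $\mathbf u=A\mathbf v+\boldsymbol\beta$ for a constant vector $\boldsymbol\beta$ and a matrix $A$ such that
\[
 \mathbf d\geq\zero\iff A\mathbf d\geq\zero\qquad(\mathbf d\in\Gamma).
\]
\end{enumerate}
\end{description}

\section{Related Literature}

The closest work is \citet{MUY2026}, which contains the only earlier proof of Proposition 1 known to us. From that proof we take the cone of functions compatible with the criterion, the cancellation of common utility levels (their Lemma A, reproved in Step 1 below), and the derivation of concavity from Pigou--Dalton. Rational utility levels and perturbations of the form $g+\varepsilon h$ also occur there.

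The proofs differ in their two central steps. To separate, the original proof sets up a dual pair with the quotient of $C(\R)$ by the constants, applies the separation theorem for locally convex spaces, and identifies the continuous dual. We need none of these, because the neighborhood \eqref{eq:nbhd} involves only finitely many functions. For strict monotonicity, the original proof needs a single $h$ that serves all pairs of utility levels. It therefore enumerates and rescales separating functions, sums them, and checks convergence, membership in the dual cone, and strict monotonicity of the sum. In our proof $h$ serves one pair only, so nothing has to be constructed, and density gives both the existence of evaluation functions and the representation. The reduction to finitely many coordinates and the use of Baire's theorem are classical techniques; our contribution is their application here.

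For lotteries, representations by a dual cone are developed by \citet{Dubra2004}, \citet{Evren2008}, and \citet{Leonetti2022}. \citet{Gorno2017} and \citet[Section 5.1]{McCarthy2021} study representations whose members all preserve strict preference. The latter paper also proceeds by first finding one such function, for which it uses a weighted series. Proposition 2 is an analogue of the uniqueness theorem of \citet{Dubra2004} and of the description of maximal generators of stochastic orders in \citet{Muller1997}. The additional point in finite societies is that masses must be integers. Monotonicity lets us achieve this by rounding up.

\section{Appendix A: Proofs of Results in Section 4}

We use Baire's theorem: in a complete metric space, a countable intersection of dense open sets is dense \citep[Theorem 2.2]{Rudin1991}. Recall that $C(\R)$ is complete under the metric
\[
 d(f,g)=\sum_{m\geq1}2^{-m}\min\Bigl\{1,\max_{|t|\leq m}|f(t)-g(t)|\Bigr\}
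\]
of uniform convergence on compact sets, and that each map $g\mapsto g(t)$ is continuous for this metric. We also need the following textbook fact.

\begin{description}
\item[Lemma A.] Let $S\subseteq\R^k$ be a nonempty closed convex cone and let $v\notin S$. Then some $a\in\R^k$ satisfies $a\cdot v<0\leq a\cdot s$ for all $s\in S$.
\end{description}

\noindent{\it Proof.}
Let $p$ be a point of $S$ nearest to $v$, and put $a=p-v\neq0$. For $s\in S$ and $0<t<1$, the points $p+ts$ and $p-tp$ lie in $S$, so $\|a+ts\|^2\geq\|a\|^2$ and $\|a-tp\|^2\geq\|a\|^2$. Expanding, dividing by $t$, and letting $t\downarrow0$ gives $a\cdot s\geq0$ and $a\cdot p\leq0$. Hence $a\cdot v=a\cdot p-\|a\|^2<0$.\qed

\bigskip
\noindent{\it Proof of Proposition 1.}
Assume (ii) and fix $N$. Define
\begin{align*}
 \mathcal A&=\{g\in C(\R)\mid W_g(\bx)\geq W_g(\by)\text{ whenever }\bx\succsim_N\by\},\\
 O(\bx,\by)&=\{g\in\mathcal A\mid W_g(\bx)<W_g(\by)\}.
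\end{align*}
The convex cone $\mathcal A$ contains $0$ and is closed in $(C(\R),d)$, so it is a nonempty complete metric space. Each $O(\bx,\by)$ is open in $\mathcal A$.

\medskip
\noindent{\it Step 1. If $\mu_{\bx}-\mu_{\by}\in P_N$, then $\bx\succsim_N\by$.}

Let $\mu_{\bx}-\mu_{\by}=\mu_{\bx'}-\mu_{\by'}$ with $\bx'\succsim_N\by'$. By pairing off equal entries, permute $\bx$ and $\by$ into $(\ba,\bz)$ and $(\bb,\bz)$, where $\ba$ and $\bb$ have no utility level in common. The counting measures of $\ba$ and $\bb$ are then the positive and negative parts of $\mu_{\bx}-\mu_{\by}$. So $\bx'$ and $\by'$ can be permuted into $(\ba,\bw)$ and $(\bb,\bw)$ with the same $\ba$ and $\bb$. Impartiality, transitivity, and Separability give $\bx\succsim_N\by$.

\medskip
\noindent{\it Step 2. If $\bx\not\succsim_N\by$, then $O(\bx,\by)$ is nonempty.}

Put $\nu=\mu_{\bx}-\mu_{\by}$. By Step 1 and Continuous Divisible Completion, some neighborhood \eqref{eq:nbhd} of $\nu$ misses $P_N^c$. Writing $F(\eta)=(\int f_1\,d\eta,\ldots,\int f_k\,d\eta)$, we see that $F(\nu)$ lies outside the closed convex cone $\overline{F(P_N^c)}\subseteq\R^k$. Take $a$ from Lemma A and let $g=\sum_ja_jf_j$. Then $\int g\,d\nu<0\leq\int g\,d\eta$ for all $\eta\in P_N$, that is, $g\in O(\bx,\by)$.

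\medskip
\noindent{\it Step 3. If $\by\succ_N\bx$, then $O(\bx,\by)$ is dense in $\mathcal A$.}

Step 2 provides $h\in O(\bx,\by)$. Every $g\in\mathcal A$ has $W_g(\bx)\leq W_g(\by)$, so $g+\varepsilon h\in O(\bx,\by)$ for all $\varepsilon>0$, and $g+\varepsilon h\to g$ as $\varepsilon\downarrow0$.

\medskip
\noindent{\it Step 4. The representation.}

By Strong Pareto, Step 3, and Baire's theorem,
\[
 \mathcal G_N=\bigcap_{p,q\in\Q,\ p<q}O(p\bone,q\bone)
\]
is dense in $\mathcal A$, and in particular nonempty. The forward implication in \eqref{eq:rep} holds because $\mathcal G_N\subseteq\mathcal A$. The reverse implication holds because $\mathcal G_N$ meets the nonempty open set $O(\bx,\by)$ whenever $\bx\not\succsim_N\by$.

Each $g\in\mathcal G_N$ is continuous and strictly increasing on $\Q$, hence strictly increasing on $\R$. Pigou--Dalton, applied to the transfer that equalizes two utilities $s<t$, gives $2g(\frac{s+t}{2})\geq g(s)+g(t)$. Being continuous, $g$ is concave. This proves (i).

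\medskip
Conversely, assume (i). Separability and Impartiality hold because each $W_g$ is a symmetric sum. Strong Pareto and Pigou--Dalton hold because $\mathcal G_N$ is nonempty and its members are strictly increasing and concave. The set $\{\eta\in\mathcal E_0\mid\int g\,d\eta\geq0\text{ for all }g\in\mathcal G_N\}$ is a weakly closed convex cone whose intersection with $D_N$ is $P_N$, by \eqref{eq:rep}. It therefore contains $\overline{P_N^c}$, and so $\overline{P_N^c}\cap D_N=P_N$.\qed

\bigskip
\noindent{\it Proof of Proposition 2.}
For fixed $\bx,\by\in X_N$, the functions $g$ with $W_g(\bx)\geq W_g(\by)$ form a pointwise closed convex cone containing the constants. Thus (ii) implies (i).

Suppose that (ii) fails. By symmetry, we may assume that some $u\in\mathcal U$ lies outside $\operatorname{cl}\langle\mathcal V\rangle$. There are then points $t_0<\cdots<t_k$ such that $(u(t_j))_j$ lies outside the closure of $\{(g(t_j))_j\mid g\in\langle\mathcal V\rangle\}$ in $\R^{k+1}$. Lemma A gives a functional $L(g)=\sum_ja_jg(t_j)$ that is negative at $u$ and nonnegative on $\langle\mathcal V\rangle$. In particular,
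\begin{equation}\label{eq:sep}
 L(u)<0\leq L(v)\qquad(v\in\mathcal V).
\end{equation}
Since $\langle\mathcal V\rangle$ contains the constants of both signs, $\sum_ja_j=0$. Summation by parts yields
\[
 L(g)=\sum_{j=1}^kb_j\bigl(g(t_j)-g(t_{j-1})\bigr),\qquad b_j=a_j+\cdots+a_k.
\]
Raise each $b_j$ slightly to a rational number. This preserves $L(u)<0$, and it cannot lower any $L(v)$ because $v$ is increasing. After clearing denominators, \eqref{eq:sep} holds with integers $b_j$.

For each $j$, take $|b_j|$ new individuals and give each of them $(x_i,y_i)=(t_j,t_{j-1})$ if $b_j>0$, or $(x_i,y_i)=(t_{j-1},t_j)$ if $b_j<0$. Add two individuals with $x_i=y_i=0$, so that the society belongs to $\mathcal N$. Then $W_g(\bx)-W_g(\by)=L(g)$ for every $g$, and \eqref{eq:sep} shows that (i) fails.\qed

\bigskip
\noindent{\it Proof of Corollary 3.}
(a) A finitely generated cone is closed in its finite-dimensional span \citep[Theorem 19.1]{Rockafellar1970}, and a finite-dimensional subspace of a Hausdorff topological vector space is closed \citep[Theorem 1.21]{Rudin1991}. The closures in Proposition 2 can therefore be dropped.

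(b) If the families are equivalent, (a) gives $\mathbf u=A\mathbf v+\boldsymbol\beta$ and $\mathbf v=B\mathbf u+\boldsymbol\alpha$, where $A$ and $B$ have nonnegative entries. Hence $BA\mathbf d=\mathbf d$ for $\mathbf d\in\Gamma$, so $\mathbf d\geq\zero$ if and only if $A\mathbf d\geq\zero$. For the converse, apply the stated condition to $\mathbf d=\sum_{i\in N}(\mathbf v(x_i)-\mathbf v(y_i))$, for which $A\mathbf d=\sum_{i\in N}(\mathbf u(x_i)-\mathbf u(y_i))$.\qed

\end{document}
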